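# Proper Interval Completion in $2^{O(\sqrt{k\log k})}$ time and polynomial space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proper Interval Completion asks whether a graph can be turned into a proper interval graph by adding at most $k$ edges. Bliznets, Fomin, Pilipczuk and Pilipczuk solved it in time $2^{O(k^{2/3}\log k)}+n^{O(1)}$ and asked whether the exponent can be reduced to $O(\sqrt k\,\log k)$. We give a deterministic polynomial-space algorithm with the smaller exponent $O(\sqrt{k\log k})$.

## 1. Introduction

In Proper Interval Completion (PIC) we are given a graph $G$ with $n$ vertices and $m$ edges, and an integer $k$. We must decide whether adding at most $k$ edges can make $G$ a proper interval graph.

**Previous results.** Kaplan, Shamir and Tarjan [12] solved PIC in time $O(16^k(n+m))$, and Liu et al. [14] in time $O(4^k+nm(n+m))$. Bessy and Perez [2] gave a kernel with $O(k^3)$ vertices. To our knowledge, the best dependence on $k$ so far is that of Bliznets, Fomin, Pilipczuk and Pilipczuk [4], whose algorithm runs in time
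$$2^{O(k^{2/3}\log k)}+O(nm(kn+m)).$$
They asked whether PIC can be solved in time $2^{O(\sqrt k\log k)}n^{O(1)}$, as Minimum Fill-in [10] and Interval Completion [5] can. This is Open Problem 2.18 in the survey [6].

Under the Exponential Time Hypothesis, time $2^{O(k^{1/4}/\log^c k)}n^{O(1)}$ is impossible for some constant $c$ [3]. Recent manuscripts report that this hypothesis is false (see the account in [1]). We use neither the hypothesis nor those manuscripts.

**New results.** We answer the question of [4] positively, and improve the requested exponent by a further factor of $\sqrt{\log k}$.

**Theorem 1.** *PIC can be solved deterministically in time $2^{O(\sqrt{k\log k})}+O(nm(kn+m))$ and polynomial space.*

Let $\mathrm{opt}(G)$ be the minimum number of edges that must be added. Theorem 1 follows by applying the next theorem to the kernel of [2].

**Theorem 2.** *Given $G$ and $k$, a deterministic algorithm running in time $2^{O(\sqrt{k\log n}+\log^3 n)}$ and polynomial space outputs a proper interval completion of $G$. The completion is minimum whenever $\mathrm{opt}(G)\le k$.*

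**Method.** A solution is a vertex order. If the order is cut into consecutive blocks, its cost is a sum of terms that each involve one or two blocks, and the pairs that matter form a planar graph. Suppose block $i$ can be described with $\beta_i$ bits. Then this planar graph has a balanced separator that can be guessed with $O\big((\sum_i\beta_i^2)^{1/2}\big)$ bits, and we can recurse (Section 3).

Most of the paper is spent on achieving $\sum_i\beta_i^2=O(k\log n+\log^4 n)$. Section 4 describes the order inside a block. Section 5 splits the solution into segments whose rough layout can be guessed. Section 6 cuts each segment into blocks. Section 7 gives the algorithm.

**Borrowed ideas.** From [4] we take the use of the kernel, the recovery of prefixes of the solution from vertices with few added edges, and the initial splitting at cheap cuts. The planarity is a variant of the planarity of one-queue graphs [11]. Guessing separators of a planar graph defined by the unknown solution follows Marx and Pilipczuk [16]. Guessing rough positions along a spanning tree comes from Feige's bandwidth algorithm [8]. Estimating positions by degrees is familiar from feedback arc set in tournaments [9, 13].

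## 2. Preliminaries

A linear order of the vertices of a graph $H$ is an *umbrella order* if $u'\le u<v\le v'$ and $u'v'\in E(H)$ imply $uv\in E(H)$. We use three published results.

**Fact A** (Roberts [17]; Looges and Olariu [15]). The following are equivalent:

- $H$ is a proper interval graph.
- $H$ has an umbrella order.
- There are reals $\xi_v$ such that distinct vertices $u,v$ are adjacent exactly when $|\xi_u-\xi_v|\le1$.

**Fact B** (Bessy and Perez [2]). In time $O(nm(kn+m))$, an instance of PIC can be reduced to an equivalent instance with $O(k^3)$ vertices and parameter at most $k$.

**Fact C** (Djidjev [7]). There is a constant $c_0$ with the following property. Every planar graph with nonnegative vertex costs $\beta_v$ and nonnegative vertex weights has a vertex set $S$ of total cost at most $c_0(\sum_v\beta_v^2)^{1/2}$ such that each component left after deleting $S$ has at most $2/3$ of the total weight.

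Proper interval graphs are closed under induced subgraphs and disjoint unions, so components can be completed separately. We therefore assume that $G=(V,E)$ is connected, $n\ge2$, and $k\le n^2$. Put
$$\lambda=\lceil\log_2(n+2)\rceil .$$
Fix an arbitrary *label order* on $V$, used for breaking ties.

For a linear order $\sigma$ of $V$, define $G_\sigma$ by joining $u<v$ whenever $G$ has an edge $u'v'$ with $u'\le u<v\le v'$. This is the smallest supergraph of $G$ for which $\sigma$ is an umbrella order. Put $\mathrm{cost}(\sigma)=|E(G_\sigma)|-|E|$. By Fact A, the minimum cost is $\mathrm{opt}(G)$. An order attaining it is *optimal*.

**Descriptions.** An object has a *description of $t$ bits given $Y$* if a fixed deterministic polynomial-time decoder outputs it when given $G$, $Y$, and a suitable string of at most $t$ bits. The decoder has no other access to the solution. On other strings it may fail or output something else.

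We use finitely many decoders, selected by a constant-length tag. Descriptions can be made self-delimiting at a constant-factor cost, so they can be concatenated. A vertex, or a number between $0$ and $n$, takes $O(\lambda)$ bits. An integer $j$ in signed unary takes $O(1+|j|)$ bits. All implicit constants are absolute.

## 3. Planarity and the separator search

Let $\Pi=(P_1,\dots,P_q)$ be an ordered partition of $V$ into nonempty parts. Its *prefixes* are the sets $P_1\cup\dots\cup P_i$ for $0\le i\le q$. An ordered partition or a linear order *refines* $\Pi$ if it has all these sets as prefixes.

For $0\le i<j\le q+1$, let $T(i,j)$ be the statement that some edge of $G$ joins $P_1\cup\dots\cup P_i$ to $P_j\cup\dots\cup P_q$. Parts $P_i,P_j$ with $i<j$ *interact* if $T(i,j)$ holds and $T(i-1,j+1)$ fails. This depends only on the two parts and on the sets of vertices preceding each of them.

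Let $\Gamma(\Pi)$ be the graph on the parts in which two parts are adjacent if they interact or are consecutive.

**Lemma 3.**

(a) *For $\sigma$ refining $\Pi$, the edges of $G_\sigma$ inside a part depend only on the order of that part. The edges between two parts depend only on the orders of those two parts, and are independent of $\sigma$ if the parts do not interact.*

(b) *Let $\Pi'$ refine $\Pi$. Two parts $P,Q$ of $\Pi$ interact if and only if some parts $P'\subseteq P$ and $Q'\subseteq Q$ of $\Pi'$ interact.*

(c) *$\Gamma(\Pi)$ is planar.*

*Proof.* (a) Whether $u<v$ are adjacent depends only on the set of vertices up to $u$ and the set of vertices from $v$ on. If $T(i,j)$ fails, there are no edges between $P_i$ and $P_j$. If $T(i-1,j+1)$ holds, all such edges are present.

(b) Use the indices and the predicate $T$ of $\Pi'$. Let $P$ consist of parts $a,\dots,b$ and $Q$ of parts $c,\dots,d$, where $b<c$. Then $P,Q$ interact exactly when $T(b,c)$ holds and $T(a-1,d+1)$ fails. The "if" direction follows from monotonicity of $T$.

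Conversely, choose $(i,j)\in[a,b]\times[c,d]$ with $T(i,j)$ true and $j-i$ maximum. Suppose $T(i-1,j+1)$ holds. Then $(i,j)\ne(a,d)$, so the pair $(\max(i-1,a),\min(j+1,d))$ contradicts maximality. Hence parts $i$ and $j$ interact.

(c) Interacting pairs $(i,j)$ and $(i',j')$ cannot satisfy $i<i'<j'<j$, since $T(i,j)$ would imply $T(i'-1,j'+1)$. So the interacting pairs can be listed as $(i_1,j_1),\dots,(i_t,j_t)$ with both coordinates nondecreasing. If $t=0$, the graph is a path.

Otherwise choose reals $p_1<\dots<p_t$ and $p'_1<\dots<p'_t$ with $p_e\in[i_e,i_e+\frac12]$ and $p'_e\in[j_e,j_e+\frac12]$. Let $g:\mathbb R\to\mathbb R$ interpolate the values $g(p_e)=p'_e$ linearly, with slope $1$ outside $[p_1,p_t]$. Then $g$ is an increasing bijection and $g(z)\ge z+\frac12$. Hence there is an increasing homeomorphism $\theta$ of $\mathbb R$ with $\theta(g(z))=\theta(z)+1$: map $[0,g(0)]$ linearly onto $[0,1]$ and extend by this equation.

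Draw the real line as a spiral, placing $z$ at radius $2^{\theta(z)}$ and angle $2\pi\theta(z)$. Join each $p_e$ to $p'_e$ by a radial segment. These segments join consecutive turns, so their interiors avoid the spiral and each other. Contracting the arcs $[i,i+\frac12]$ shows that $\Gamma(\Pi)$ is planar. ∎

An *arrangement* of a set $\mathcal C$ of parts is a linear order on each of them. Call $\mathcal C$ *closed* if none of its parts interacts with a non-singleton part outside $\mathcal C$.

If $\mathcal C$ is closed, Lemma 3(a) writes the cost as a sum of two functions. One depends only on the arrangement of $\mathcal C$, and the other only on the arrangement of the remaining parts. An arrangement of $\mathcal C$ is *optimal* if it minimizes the first function. Our procedures compare arrangements by putting all other parts in label order and computing the cost.

**Lemma 4.** *Let $\mathcal C$ be closed in $\Pi$. Let $\Pi'$ refine $\Pi$ by splitting only parts of $\mathcal C$, and suppose some optimal order refines $\Pi'$. Let $\mathcal C_1,\dots,\mathcal C_r$ be disjoint sets of parts of $\Pi'$ lying inside $\bigcup\mathcal C$, which together include all non-singleton parts there. Suppose parts from different $\mathcal C_i$ do not interact.*

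*Then each $\mathcal C_i$ is closed in $\Pi'$, and optimal arrangements of the $\mathcal C_i$ combine into an optimal arrangement of $\mathcal C$.*

*Proof.* Closedness follows from the assumptions and Lemma 3(b). Take an optimal order refining $\Pi'$, and replace its arrangements of $\mathcal C_1,\dots,\mathcal C_r$ by the given ones, one at a time. The cost never increases. The resulting order is optimal, so its arrangement of $\mathcal C$ is optimal. ∎

A *tile* $(X;v_1,\dots,v_r)$ consists of a set $X$ and a sequence of distinct vertices outside $X$. *Inserting* it into $\Pi$ means adding the sets $X\cup\{v_1,\dots,v_i\}$, for $0\le i\le r$, to the prefixes of $\Pi$. Insertion fails if the resulting family is not a chain. If $B$ is consecutive in an order $\sigma$, the tile of $B$ consists of the set of vertices preceding $B$ and the sequence $\sigma|_B$.

**Proposition 5.** *There is a procedure that takes $\Pi$, a part $U$, data $Y$ of polynomial size, and a number $K\le n^{O(1)}$. It returns an order of $U$ in time $2^{O(\sqrt K+\lambda^2)}$ and polynomial space. This order is an optimal arrangement of $\{U\}$ whenever the following hold:*

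- *$\{U\}$ is closed, and an optimal order $\sigma$ refines $\Pi$.*
- *$U$ is partitioned into nonempty sets $B_1,\dots,B_t$, each consecutive in $\sigma$.*
- *The tile of $B_i$ has a description of length $\beta_i\ge1$ given $Y$, and $\sum_i\beta_i^2\le K$.*

*Proof.* Call $\mathrm{Inner}(\Pi,\{U\},K)$, where $\mathrm{Inner}(\Pi,\mathcal C,K)$ is defined as follows. Its first candidate is the label order on each part of $\mathcal C$. If $K\ge1$, it also does the following for every list of nonempty strings of total length at most $c_0\sqrt K$.

1. Decode the strings as tiles and insert them, obtaining $\Pi'$. Skip the list if this fails or splits a part outside $\mathcal C$.
2. Take the non-singleton parts of $\Pi'$ inside $\bigcup\mathcal C$. Divide them into connected components $\mathcal C_1,\dots,\mathcal C_r$ under interaction.
3. Call $\mathrm{Inner}(\Pi',\mathcal C_i,2K/3)$ for each $i$, and combine the answers into a candidate.

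It returns the best candidate.

A call tries $2^{O(\sqrt K)}$ lists and makes at most $n$ recursive calls per list. The recursion has depth $O(\lambda)$, and $\sqrt K$ decreases geometrically. This gives the time and space bounds.

For correctness, call an invocation *valid* if $\sigma$ refines $\Pi$, the set $\mathcal C$ is closed, and the parts of $\mathcal C$ are unions of sets $B_i$ whose values $\beta_i^2$ sum to at most $K$ in total. We show by induction that valid invocations return optimal arrangements. If $K<1$, then $\mathcal C$ is empty and there is nothing to prove.

Otherwise, obtain $\Pi^*$ from $\Pi$ by splitting the parts of $\mathcal C$ into their sets $B_i$. Let $\Gamma$ be the subgraph of $\Gamma(\Pi^*)$ induced by these sets. It is planar by Lemma 3(c). Apply Fact C with costs $\beta_i$ and weights $\beta_i^2$, obtaining $S$. One of the lists tried describes exactly the tiles of the members of $S$.

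For this list, $\sigma$ refines $\Pi'$. Each part considered in step 2 is a union of consecutive sets $B_i\notin S$, so it lies in one component of $\Gamma-S$. If two such parts interact, they contain two interacting sets $B_i$, by Lemma 3(b) applied to the common refinement of $\Pi'$ and $\Pi^*$. Thus each $\mathcal C_j$ lies in one component of $\Gamma-S$ and has weight at most $2K/3$. By Lemma 4, the recursive calls are valid and their answers combine into an optimal arrangement. ∎

## 4. Models and the order inside a block

In Sections 4–6 we assume $\mathrm{opt}(G)\le k$. The objects constructed there are used only in the analysis. The algorithm sees only their descriptions.

### 4.1 Tight models

Apply Fact A to a minimum completion. The numbers $\xi_v$ satisfy a finite system of strict and weak rational linear inequalities that determines the graph, so they can be taken rational. After scaling and translating, they are nonnegative integers and the adjacency threshold is an integer $D\ge1$. Fix this $D$.

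A *model* is a map $x:V\to\mathbb Z_{\ge0}$ with $|x_u-x_v|\le D$ for all $uv\in E$. It defines a proper interval supergraph $H_x$ of $G$, in which distinct $u,v$ are adjacent when $|x_u-x_v|\le D$. Any order sorted by position is an umbrella order of $H_x$.

A model is *tight* if it minimizes $|E(H_x)|$ and, subject to that, minimizes $\sum_v x_v$. Fix a tight model $x$. Then $H=H_x$ is a minimum completion.

From now on, intervals of positions are intervals of integers. Define
$$A_y=\{v:x_v\le y\},\qquad V(a,b]=A_b\setminus A_a,\qquad M_y=\{v:|x_v-y|\le D\},$$
$$L(w)=\{v:x_v<x_w-D\},\qquad R(w)=\{v:x_v>x_w+D\},$$
$$F(w)=N_H[w]\setminus N_G[w],\qquad f(w)=|F(w)|.$$
Write $f(X)=\sum_{v\in X}f(v)$ and $f(a,b]=f(V(a,b])$. Then $f(V)\le2k$.

A position $y\ge0$ is *feasible* for $v$ if $N_G[v]\subseteq M_y$. Moving $v$ to such a position gives a model in which $v$ has degree $|M_y|-1$. Tightness therefore gives:
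$$\text{if $y$ is feasible for $v$, then } |M_y|\ge|M_{x_v}|,\text{ with strict inequality if }y<x_v. \tag{1}$$

*Cut $y$* lies between positions $y$ and $y+1$. A vertex $w$ *enters* at cut $x_w-D-1$ and *leaves* at cut $x_w+D$. These $2n$ *events* record how $M_y$ changes as $y$ grows.

### 4.2 Three ways to describe the order of a block

A *block* is an interval $(c,d]$ with $-1\le c\le d$. Let $e(c,d)$ be the number of events at cuts $y$ with $c<y<d$. Define $\omega(c,d]$ as the minimum of:

1. $\lambda\,|V(c,d]|$;
2. $\lambda\,e(c,d)$;
3. $f(c,d]$, this option being available only if $d-c\le D$.

**Lemma 6.** *For every family of pairwise disjoint blocks there is an optimal order $\sigma$ with the following property. For each block $(c,d]$ of the family, $A_c$ and $A_d$ are prefixes of $\sigma$, and the order of $\sigma$ on $V(c,d]$ has a description of $O(\lambda+\omega(c,d])$ bits given $A_c,A_d$.*

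*Proof.* Assign to each block a type, 1, 2 or 3, that attains the minimum. We first adjust the model inside the blocks of type 3.

Let $B=V(c,d]$ have type 3. It is a clique of $H$. For $v\in B$, define its *signature*
$$\Sigma(v)=(A_c\setminus N_G[v])\cup(N_G[v]\setminus A_d).$$
Let $\tau(v)$ be the rank of $v$ when $B$ is sorted by signature size, with ties broken by label.

Suppose $u,v\in B$ satisfy $\Sigma(u)\subseteq\Sigma(v)$ and $x_u>x_v$. Exchanging their positions gives another model. Indeed, every neighbor of $u$ beyond $d$ is a neighbor of $v$, and every neighbor of $v$ in $A_c$ is a neighbor of $u$. The other edges from $u,v$ to $V\setminus B$ become shorter. Edges inside $B$ have length at most $D$ in any case.

Among all models obtained from $x$ by permuting positions within each type 3 block, choose one maximizing $\sum x_v\tau(v)$, where the sum is over the vertices of these blocks. The multiset of positions is unchanged, so this model is tight. For every block of the family, the sets $A_c,A_d$ and the number $e(c,d)$ are unchanged. So is
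$$f(c,d]=\sum_{v\in V(c,d]}\big(|M_{x_v}|-|N_G[v]|\big).$$
For the rest of this proof only, all notation refers to the new model. By the exchange argument, in each type 3 block,
$$\text{if }\tau(u)<\tau(v)\text{ and }\Sigma(u),\Sigma(v)\text{ are comparable under inclusion, then }x_u\le x_v. \tag{2}$$

In a type 3 block, define $\Sigma_H(v)$ like $\Sigma(v)$ but with $H$ in place of $G$, and put $t(v)=|\Sigma_H(v)|$. The sets $\Sigma_H(v)$ form a chain that is nondecreasing in $x_v$. So vertices with equal $t$ have equal closed neighborhoods in $H$. Also, $\Sigma_H(v)$ and $\Sigma(v)$ differ in at most $f(v)$ elements.

Obtain $\sigma$ by sorting $V$ by position, with ties broken by label, and then re-sorting each type 3 block by the key $(t(v),\tau(v))$. The second step only permutes vertices with equal closed neighborhoods in $H$. Hence $\sigma$ is an umbrella order of $H$ and is optimal. It has the required prefixes. We now describe its restriction to each $B=V(c,d]$.

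*Type 1.* List the vertices in order.

*Type 2.* List the events at cuts strictly between $c$ and $d$, grouped by cut, from left to right. For each event give its vertex and whether it enters or leaves. No coordinates are given. These cuts divide $(c,d]$ into runs of positions on which $M_y$ is constant. The list determines $|M_y|$ on all runs, up to a common additive constant.

Let $v\in B$. Every member of $N_G[v]$ belongs to $M_{x_v}$, and $x_v\in(c,d]$. So $y\in(c,d]$ is feasible for $v$ exactly when no member of $N_G[v]$ leaves at a cut in $(c,y)$ or enters at a cut in $[y,d)$. The decoder thus knows which runs are feasible for $v$. By (1), $x_v$ is the first position of the leftmost feasible run that minimizes $|M_y|$. This determines $\sigma|_B$.

*Type 3.* Put $\phi=f(B)$. The decoder forms the graph on $B$ whose edges are the pairs with incomparable signatures. The at most $\phi$ vertices with $f(v)>0$ cover all its edges. The decoder computes a maximal matching, whose vertex set $C$ therefore has size at most $2\phi$. Signatures in $B\setminus C$ are pairwise comparable. By (2), $\sigma$ orders $B\setminus C$ according to $\tau$.

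For each $v\in C$, write $t(v)-|\Sigma(v)|$ in signed unary. This takes $O(\phi)$ bits and determines the keys and the order of $C$. It remains to specify how many vertices of $B\setminus C$ lie in each of the $|C|+1$ gaps of this order.

The decoder computes provisional counts by using the key $(|\Sigma(v)|,\tau(v))$ for each $v\notin C$. At most $\phi$ vertices receive a wrong key. So the absolute errors of the counts sum to at most $2\phi$. Write the corrections in signed unary, using $O(\phi+1)$ bits. ∎

## 5. Gates, segments and guides

A *window* is an interval of $D$ consecutive integers. Its vertices form a clique of $H$. If $d-c\ge D$, then no edge of $G$ joins $A_c$ to $V\setminus A_d$.

Let $s\ge\lambda$ be an integer. Call an integer $y$ *$s$-good* if $y=x_w+D$ for some vertex $w$ with $f(w)\le s$. An *$s$-gate* is an interval $(c,d]$ with $d-c\ge D$ of one of two kinds.

- A *thin* gate is a window containing at most $s$ vertices. We regard it as one block.
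- A *light* gate has $f(c,d]\le\lambda s$ and is divided into two blocks $(c,y]$ and $(y,d]$, each of length at most $D$, where $c,y,d$ are all $s$-good.

Every block of an $s$-gate has $\omega\le\lambda s$.

**Lemma 7.** *Suppose $f(a,b]\le\lambda s^2$ and $(a,b]$ contains an $s$-gate. For each endpoint $y$ of a block of that gate, $A_y$ has a description of $O(\lambda s)$ bits given $A_a,A_b$.*

*Proof.* The number $y$ is an endpoint of an interval $(c,d]$ of length at least $D$ whose vertex set $Q$ has a description of $O(\lambda s)$ bits. For a thin gate, take the gate itself. For a light gate, write $y=x_w+D$ with $f(w)\le s$ and take $(y-2D-1,y]$, whose vertex set is $N_G[w]\cup F(w)$. In both cases $a\le d$ and $c\le b$.

Each component of $G-Q$ lies entirely to the left or entirely to the right of $(c,d]$. It suffices to specify the side of each. Components meeting $A_a$ are on the left, and components meeting $V\setminus A_b$ are on the right. We spend one bit on each remaining component.

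If $Q=\emptyset$, there is only one component. Otherwise, choose in each remaining component a vertex with a neighbor in $Q$. Suppose $t$ of the chosen vertices are on the left. They lie in the window $(c-D,c]$, belong to $V(a,b]$, and are pairwise nonadjacent in $G$. Hence $t(t-1)\le f(a,b]\le\lambda s^2$. The right side is symmetric, so $O(\lambda s)$ bits suffice. ∎

A *guide* for $(a,b]$ is a linear order $\pi$ of $U=V(a,b]$ such that, for every $w\in V$, some prefix of $\pi$ contains $U\cap L(w)$ and is disjoint from $R(w)$.

**Lemma 8.** *Suppose $f(a,b]\le\lambda s^2$ and $(a,b]$ contains no $s$-gate. Then $b-a<4sD$, and some guide for $(a,b]$ has a description of $O(\lambda s)$ bits given $A_a,A_b$.*

*Proof.* Since there is no thin gate, every window in $(a,b]$ contains more than $s$ vertices.

Suppose some interval $(c,c+4D]\subseteq(a,b]$ has $f(c,c+4D]\le\lambda s$. Every window in it then contains a vertex with $f\le\lambda\le s$. So every window in $(c+D,c+5D]$ contains an $s$-good integer. Choose a good $y_0\in(c+D,c+2D]$, the largest good $y_1\in(y_0,y_0+D]$, and a good $y_2\in(y_1,y_1+D]$. Then $y_0+D<y_2\le c+4D$, so $(y_0,y_2]$ is a light gate, a contradiction.

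Thus every subinterval of length $4D$ has $f>\lambda s$. There cannot be $s$ disjoint such subintervals, so $b-a<4sD$.

We turn to the guide. If $b-a<D$, then $U$ cannot meet both $L(w)$ and $R(w)$, and the label order is a guide. Otherwise put $r=\lceil(b-a)/D\rceil\le4s$. Cover $(a,b]$ by the windows
$$W_j=(a+(j-1)D,\;a+jD]\quad(1\le j<r),\qquad W_r=(b-D,b].$$
Among the vertices positioned in $W_j$, choose $u_j$ with minimum $f$. Each position lies in at most two of the windows, so
$$\sum_j f(u_j)\le 2f(a,b]/s\le2\lambda s .$$

For $v\in U$, let $j(v)$ be the least $j$ with $v\in N_G[u_j]$, if there is one. Otherwise call $v$ *exceptional*, and let $j(v)$ be the index of a window containing $x_v$. An exceptional vertex belongs to $F(u_{j(v)})$, so there are at most $2\lambda s$ of them. In all cases $|x_v-x_{u_{j(v)}}|\le D$.

Let $\pi$ sort $U$ by $x_{u_{j(v)}}$, then by $j(v)$, then by label. For any $w$, the prefix $\{v\in U:x_{u_{j(v)}}\le x_w\}$ contains $U\cap L(w)$ and avoids $R(w)$. So $\pi$ is a guide.

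To describe $\pi$, list $u_1,\dots,u_r$ and give the order of the indices $j$ by $(x_{u_j},j)$. This takes $O(\lambda s)$ bits. It determines the set of exceptional vertices and the values $j(v)$ on the rest of $U$. Extend $j$ by $0$ on $A_a$ and by $r$ on $V\setminus A_b$.

Every vertex $v$ that is in $U$ or has a neighbor in $U$ satisfies $|x_v-a-j(v)D|<3D$. Hence $|j(u)-j(v)|<7$ for each edge $uv$ meeting $U$. The decoder repeatedly takes the first edge from a vertex with known $j$ to a vertex with unknown $j$, and reads the difference in $O(1)$ bits. Since $G$ is connected, this determines all the remaining values with $O(\lambda s)$ bits. ∎

### The decomposition tree

For an interval $I=(a,b]$ put $\mu(I)=f(a,b]+|V(a,b]|/n$. Define
$$s(\kappa)=\lambda+\big\lceil\sqrt{\kappa/\lambda}\,\big\rceil,\qquad \kappa_0=2k+1,\qquad s_0=s(\kappa_0).$$
Note that $\kappa\le\lambda s(\kappa)^2$.

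We build a tree whose nodes are pairs $(I,\kappa)$, where $I$ contains at least one vertex and $\mu(I)\le\kappa$. The root is $((-1,\max_v x_v],\kappa_0)$.

At a node $(I,\kappa)$, choose $z\in I$ such that the portions of $I$ strictly to the left and strictly to the right of $z$ each have $\mu\le\kappa/2$. Take a maximal family of pairwise disjoint $s(\kappa)$-gates contained in $I$.

- If one of these gates contains $z$, *select* it. The node has no segment.
- Otherwise, the node's *segment* is the maximal subinterval of $I$ that contains $z$ and avoids these gates. *Select* the at most two gates of the family adjacent to the segment.

Remove the selected gates and the segment from $I$. At most one interval remains on each side of $z$. Each remaining interval that contains a vertex becomes a child, with parameter $\kappa/2$.

The construction has three properties that we use later.

- Every node has $\kappa\ge1/n$.
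- A segment contains no $s(\kappa)$-gate, by maximality of the family. So Lemma 8 applies to it. We fix for it the guide given by that lemma.
- Any two intervals among a node's children and segment are separated by a selected gate.

## 6. Cutting a segment into blocks

Fix a segment $(a,b]$ with vertex set $U$ and guide $\pi$. All descriptions in this section are given
$$Y=(A_a,A_b,\pi).$$

### 6.1 Describing a prefix

We approximate a set $A_y$ using one vertex, and then correct the approximation. Naming each error would cost $\lambda$ bits. We avoid this factor by computing a small set that contains all the errors.

For $w\in V$, let $P_w$ be a prefix of $\pi$ as in the definition of a guide. Put
$$\widehat L(w)=(A_a\cup P_w)\setminus N_G[w],\qquad \widehat R(w)=V\setminus\big(A_a\cup P_w\cup N_G[w]\big).$$
Both sets are described by $w$ and $|P_w|$, in $O(\lambda)$ bits. For $w\in U$ we have
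$$L(w)\subseteq\widehat L(w)\subseteq L(w)\cup F(w),\qquad R(w)\subseteq\widehat R(w)\subseteq R(w)\cup F(w). \tag{3}$$
For arbitrary $w\in V$, these inclusions hold after intersecting every set with $U$.

Sort all $2n$ events by cut, with entering events before leaving events at the same cut. Read entering events as opening parentheses and leaving events as closing parentheses. The sequence is balanced, so each event has a matching event. The two need not belong to the same vertex.

If the events of a matched pair belong to $w$ and $w'$, give both events the weight $\alpha=f(w)+f(w')$. The total weight of all events is $4f(V)\le8k$.

If an entering event at cut $y$ is matched with a leaving event at cut $y'$, then $y\le y'$ and
$$|M_z|>\max\big(|M_y|,|M_{y'+1}|\big)\qquad\text{for all }y<z\le y'. \tag{4}$$
Indeed, $|M_z|$ is the nesting depth after all events at cuts smaller than $z$. Let $h$ be the depth just before the entering event, which is also the depth just after the leaving event. Between the two events the depth exceeds $h$. Since entering events come first at each cut, $h\ge|M_y|$ and $h\ge|M_{y'+1}|$.

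**Lemma 9.** *Consider an event of weight $\alpha$ at a cut $y$ with $a<y<b$.*

- *If it is entering, let $u\in U$ satisfy $x_u\le y$, and put $\delta=|V(x_u,y]|$.*
- *If it is leaving, let $u\in U$ satisfy $x_u>y$, and put $\delta=|V(y,x_u-1]|$.*

*Then $A_y$ has a description of $O(\lambda+\alpha+f(u)+\delta)$ bits.*

*Proof.* Suppose $w$ enters at cut $y$, and the matching event is $w'$ leaving at cut $y'$. Then $L(w)=A_y$ and $R(w')=V\setminus A_{y'}$. With $O(\lambda)$ bits, describe
$$Z=U\cap\widehat L(w),\qquad \widehat R(w'),\qquad \widehat R(u).$$
By (3), $Z$ contains $U\cap A_y$. Call the vertices of $Z\setminus A_y$ *errors*. There are at most $f(w)$ of them, and it suffices to identify them.

*Errors beyond $y'$.* These belong to $C_1=Z\cap\widehat R(w')$. Since $L(w)$ and $R(w')$ are disjoint, (3) gives $C_1\subseteq F(w)\cup F(w')$. So $|C_1|\le\alpha$.

*The other errors.* Let $v$ be an error with $y<x_v\le y'$. We have $y\ge0$, and $|M_y|<|M_{x_v}|$ by (4). By (1), $y$ is not feasible for $v$. So some $z\in N_G[v]$ lies outside $M_y$. Since $x_z\ge x_v-D>y-D$, we must have $x_z>y+D$. In particular, $z\in R(u)$.

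The decoder builds a bipartite graph whose left side is a copy of $Z$ and whose right side is a copy of $\widehat R(u)$. A left vertex $v$ is joined to a right vertex $z$ when $z\in N_G[v]$.

Let $S$ consist of $Z\setminus A_{x_u}$ on the left and $\widehat R(u)\setminus R(u)$ on the right. Positions in $A_{x_u}$ and in $R(u)$ differ by more than $D$, so $S$ is a vertex cover. Its size is at most $f(w)+\delta+f(u)$.

The decoder does not know $S$. It starts with an empty set, repeatedly takes the first uncovered edge, and reads one bit telling it which endpoint to add. The description always names an endpoint in $S$. After at most $|S|$ bits, the decoder holds a vertex cover contained in $S$. Let $C_2$ be its left side.

Each error with $y<x_v\le y'$ is joined to a right vertex in $R(u)$, and that vertex is not in $S$. So every such error belongs to $C_2$.

All errors now lie in the known set $C_1\cup C_2$, of size $O(\alpha+f(u)+\delta)$. One more bit for each member of this set identifies them.

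The case of a leaving event is the mirror image. Exchange $L$ with $R$ and $\widehat L$ with $\widehat R$, describe $U\setminus A_y$, and apply (1) at position $y+1$. The argument uses only (3), (4) and the weak inequality in (1), all of which are symmetric. ∎

### 6.2 Choosing the blocks

**Lemma 10.** *Let $t_0,\dots,t_q\ge0$ with $t_0=t_q=0$. One can mark a set of indices, including $0$ and $q$, so that*
$$\sum_{i\text{ marked}}t_i^2+\sum_{\substack{i<j\\ \text{consecutive marks}}}\lambda^2(j-i-1)^2\le5\lambda\sum_i t_i .$$

*Proof.* Partition the indices greedily from the left. Each piece $W$ is the shortest nonempty interval, starting at the first unused index, with $\min_{i\in W}t_i\le\lambda|W|$. It exists because $t_q=0$. In each piece, mark the last index attaining the minimum. This marks $0$ and $q$.

Write $t(W)=\sum_{i\in W}t_i$. The mark $i$ of $W$ satisfies $t_i^2\le\lambda|W|t_i\le\lambda t(W)$.

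By minimality of $W$, each of its first $|W|-1$ entries exceeds $\lambda(|W|-1)$. So $\lambda^2(|W|-1)^2\le\lambda t(W)$. At most $(|W|-1)+(|W'|-1)$ indices lie strictly between the marks of consecutive pieces $W,W'$. Using $(p+p')^2\le2p^2+2p'^2$, the second sum is at most $4\lambda\sum_i t_i$. ∎

**Lemma 11.** *The segment can be partitioned into blocks $(c,d]$, with numbers $\beta(c,d]\ge\lambda+\omega(c,d]$, such that $A_c$ and $A_d$ have descriptions of $O(\beta(c,d])$ bits, and*
$$\sum\beta(c,d]^2=O(\lambda^2s_0^2).$$

*Proof.* We mark events and vertices, and then discard marked events that are too close together.

*Marking events.* List the events at cuts strictly between $a$ and $b$ in order. Let their cuts be $y_1\le\dots\le y_{q-1}$ and their weights be $\alpha_1,\dots,\alpha_{q-1}$. Put $y_0=a$, $y_q=b$ and $\alpha_0=\alpha_q=0$. Lemma 10 gives a set $J$ containing $0$ and $q$ with
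$$\sum_{i\in J}\alpha_i^2+\sum_{\substack{i<j\\ \text{consecutive in }J}}\lambda^2(j-i-1)^2=O(\lambda k). \tag{5}$$

*Marking vertices.* Sort $U$ by position as $u_1,\dots,u_r$. Apply Lemma 10 to the sequence with $t_p=f(u_p)$ for $1\le p\le r$ and $t_0=t_{r+1}=0$. For consecutive marks $g<h$, call $\{g,\dots,h-1\}$ a *range*, and give it the value
$$\rho=t_g+t_h+\lambda(h-g-1).$$
The ranges partition $\{0,\dots,r\}$, and
$$\sum_{\text{ranges}}\rho^2=O(\lambda k). \tag{6}$$

Put $p_i=|U\cap A_{y_i}|$, and let $\rho_i$ be the value of the range containing $p_i$. We claim that
$$A_{y_i}\text{ has a description of }O(\lambda+\alpha_i+\rho_i)\text{ bits.} \tag{7}$$
For $i\in\{0,q\}$ the set is given. Otherwise let $\{g,\dots,h-1\}$ be the range containing $p_i$.

- Suppose event $i$ is entering. If $g=0$, list the at most $h-g-1$ vertices of $U\cap A_{y_i}$. Otherwise apply Lemma 9 with $u=u_g$, for which $\delta\le h-g-1$.
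- Suppose event $i$ is leaving. If $h=r+1$, list the at most $h-g-1$ vertices of $U\setminus A_{y_i}$. Otherwise apply Lemma 9 with $u=u_h$, for which again $\delta\le h-g-1$.

This proves (7).

*Discarding marks.* We thin out $J$ in two rounds. In each round, we divide the current indices into consecutive groups and keep only the first and last index of each group.

1. In the first round, group the indices by the range containing $p_i$.
2. In the second round, group the remaining indices by the pair $\big(\lfloor f(A_{y_i})/\lambda\rfloor,\ \lfloor y_i/D\rfloor\big)$.

The indices $0$ and $q$ survive. Each range accounts for at most two survivors. Both coordinates in the second round are nondecreasing in $i$, so the number of survivors is at most
$$2\left(\frac{2k}{\lambda}+\frac{b-a}{D}+2\right)=O(s_0^2). \tag{8}$$
Here we used $2k\le\lambda s_0^2$ and the bound $b-a<4s_0D$ from Lemma 8.

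*The blocks.* Take the blocks $(y_i,y_j]$ for consecutive survivors $i<j$. One of three cases applies.

- The indices were in the same second-round group. Then $y_j-y_i<D$ and $f(y_i,y_j]<\lambda$, so $\omega(y_i,y_j]\le\lambda$.
- They were in the same first-round group. Then $\omega(y_i,y_j]\le\lambda(p_j-p_i)\le\rho_i$.
- Neither holds. Then no index between them was discarded, so they are consecutive in $J$. In this case $\omega(y_i,y_j]\le\lambda\,e(y_i,y_j)\le\lambda(j-i-1)$.

Set
$$\beta(y_i,y_j]=\lambda+\alpha_i+\alpha_j+\rho_i+\rho_j+\omega(y_i,y_j].$$
The required descriptions exist by (7). Each survivor is an endpoint of at most two blocks. So (5), (6), (8) and the three cases give $\sum\beta^2=O(\lambda k+\lambda^2s_0^2)=O(\lambda^2s_0^2)$. ∎

## 7. The algorithm: proof of Theorem 2

### The target order

Assume $\mathrm{opt}(G)\le k$. Collect the blocks of all selected gates in the decomposition tree, together with the blocks given by Lemma 11 for all segments. These blocks are pairwise disjoint. Apply Lemma 6 once to the whole family, obtaining an optimal order $\sigma$.

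The tile of a block $(c,d]$ consists of $A_c$ and the order of $\sigma$ on $V(c,d]$. The *record* of a tree node $((a,b],\kappa)$ consists of:

- the at most four tiles of the blocks of its selected gates;
- the vertex sets of its children and of its segment;
- the guide of its segment.

There are absolute constants $c_1,c_2$ for which the following two statements hold.

**(R)** *The record has a description of at most $c_1\lambda s(\kappa)$ bits given $A_a,A_b$.*

Indeed, Lemma 7 describes the sets $A_y$ at the endpoints of the gate blocks, and Lemma 6 describes the orders of these blocks. Every endpoint of a child or of the segment is $a$, $b$, or an endpoint of a selected gate. So $O(1)$ further bits identify the corresponding sets. Lemma 8 then describes the guide.

**(S)** *For each segment, the tiles of its blocks have descriptions, given its data $Y$, whose squared lengths sum to at most $K=c_2\lambda^2s_0^2$.*

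This follows from Lemmas 6 and 11.

### The procedure

The algorithm can compute $\lambda$, $\kappa_0$, the function $s$, and $K$ from $n$ and $k$. It calls $\mathrm{Outer}((V),V,\kappa_0)$, obtains an order $\sigma'$, and outputs $G_{\sigma'}$.

The procedure $\mathrm{Outer}(\Pi,U,\kappa)$ returns an order of the part $U$ of $\Pi$. Let $X$ be the union of the parts preceding $U$. The first candidate is the label order. If $\kappa\ge1/n$, the procedure also does the following for every string of at most $c_1\lambda s(\kappa)$ bits.

1. Decode the string as a record, given $X$ and $X\cup U$. Insert its tiles into $\Pi$, obtaining $\Pi'$. Skip the string if this fails or splits a part other than $U$.
2. The record names at most two child sets and at most one segment set; ignore empty ones. Skip the string unless the named sets are distinct parts of $\Pi'$ inside $U$ and include all non-singleton parts there.
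3. For each child set $U'$, call $\mathrm{Outer}(\Pi',U',\kappa/2)$.
4. For the segment set $U''$, if there is one, run Proposition 5 on $\Pi'$, $U''$, $Y$ and $K$. Here $Y$ consists of the prefixes of $\Pi'$ just before and just after $U''$, and the decoded guide.
5. Combine the answers into a candidate order of $U$.

It returns the best candidate. The algorithm always produces an order, and hence always outputs a proper interval completion.

### Correctness

Suppose $\mathrm{opt}(G)\le k$. Say that a call *corresponds* to a node $((a,b],\kappa)$ if it has this value of $\kappa$, has $X=A_a$ and $U=V(a,b]$, the set $\{U\}$ is closed, and $\sigma$ refines $\Pi$. We show by induction from the leaves that such a call returns an optimal arrangement of $\{U\}$.

By (R), one of the strings describes the node's record. For that string, $\sigma$ refines $\Pi'$. The parts of $\Pi'$ inside $U$ are the child sets, the segment set if it is nonempty, and the singletons from the selected gates.

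Any two of the named sets are separated by a gate $(c,d]$. No edge joins $A_c$ to $V\setminus A_d$, so the two sets do not interact. By Lemma 4, each named set forms a closed set on its own in $\Pi'$.

The recursive calls therefore correspond to the children of the node, and return optimal arrangements by induction. By (S) and Proposition 5, step 4 also returns an optimal arrangement. By Lemma 4, the combined candidate is optimal.

The initial call corresponds to the root, so it returns an optimal order of $V$.

### Time and space

These bounds hold whether or not $\mathrm{opt}(G)\le k$. The recursion of $\mathrm{Outer}$ has depth $O(\log(n\kappa_0))=O(\lambda)$. A call at depth $i$ tries $2^{O(\lambda s(\kappa_0/2^i))}$ strings and makes at most two recursive calls per string. We have
$$\sum_{i=0}^{O(\lambda)}\lambda\,s(\kappa_0/2^i)
=O\Big(\lambda^3+\sum_{i\ge0}\sqrt{\lambda\kappa_0/2^i}\Big)
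=O\big(\lambda^3+\sqrt{\lambda k}\big).$$
So $2^{O(\sqrt{\lambda k}+\lambda^3)}$ strings are tried in total.

Apart from the recursive calls, each string requires polynomial work and at most one run of Proposition 5. That run takes time
$$2^{O(\lambda s_0+\lambda^2)}=2^{O(\sqrt{\lambda k}+\lambda^2)}.$$
The total time is therefore $2^{O(\sqrt{k\log n}+\log^3 n)}$. Both recursions have depth $O(\lambda)$, enumerate their strings one at a time, and store polynomially many bits per level. This proves Theorem 2. ∎

**Proof of Theorem 1.** Apply Fact B, obtaining an equivalent instance with $O(k^3)$ vertices and parameter $k'\le k$. Run the algorithm of Theorem 2 on it, and accept exactly when the completion returned adds at most $k'$ edges. This second step takes time $2^{O(\sqrt{k\log k}+\log^3k)}=2^{O(\sqrt{k\log k})}$. Both steps use polynomial space. ∎
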